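\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{oss}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\newcommand{\al}{\boldsymbol{\alpha}}
\newcommand{\be}{\boldsymbol{\beta}}
\newcommand{\ga}{\boldsymbol{\gamma}}
\newcommand{\de}{\boldsymbol{\delta}}
\newcommand{\om}{\boldsymbol{\omega}}
\newcommand{\e}{\boldsymbol{e}}
\newcommand{\cond}{\boldsymbol{c}}
\newcommand{\zero}{\boldsymbol{0}}
\newcommand{\one}{\boldsymbol{1}}
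\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Ap}{\mathbf{Ap}}

\title{A short proof of Ap\'ery's theorem for plane curve singularities
with several branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short and self-contained proof of the theorem of D'Anna,
Delgado, Guerrieri, Maugeri and Micale which relates the Ap\'ery set of a plane
algebroid curve to that of its blow-up. We first show that the level of an
element of the Ap\'ery set is the colength of an explicit ideal. For plane curves
this leads to a description of the levels from which the effect of blowing up can
be read directly, in any characteristic and whether or not the blow-up is local.
\end{abstract}

\noindent\emph{Mathematics Subject Classification 2020:} 14H20, 13H15, 20M14

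\section{Introduction}

Let $\OO$ be an algebroid curve with $d$ branches over a field $K$. Taking the
orders of a non-zerodivisor along the branches gives a vector of $\N^d$, and these
vectors form the value semigroup $S=v(\OO)$. For a plane curve, both $S$ and the
multiplicities of the successive blow-ups classify the singularity up to
equisingularity. One therefore wants a rule for passing from $S$ to the value
semigroup $S'$ of the blow-up $\BB(\OO)$, and back.

For one branch the rule is due to Ap\'ery \cite{apery}; see \cite{ploski} for an
exposition. Let $e$ be the multiplicity, and let $a_0<\dots<a_{e-1}$ and
$a'_0<\dots<a'_{e-1}$ be the elements of the Ap\'ery sets $S\setminus(e+S)$ and
$S'\setminus(e+S')$. Then $a_i=a'_i+ie$. The method is to realize $a_i$ as the
value of a monic polynomial of degree $i$ in $y$, with coefficients in $K[[x]]$,
and then to substitute $y=xz$.

When $d>1$, the role of $e$ is played by the least nonzero element $\e$ of $S$.
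The Ap\'ery sets are now infinite, and their elements have to be grouped in
finitely many \emph{levels} $A_0,A_1,\dots$ and $A'_0,A'_1,\dots$. The rule becomes
\begin{equation}\label{eq:main}
A_i=A'_i+i\e .
\end{equation}
Barucci, D'Anna and Fr\"oberg \cite{BDF} obtained it for two branches and a local
blow-up. A combinatorial definition of the levels, valid for every good semigroup,
was developed in \cite{DGM} and \cite{GMM}, and the case of two branches with a
non-local blow-up was treated in \cite{GMM2}. The general case is the main result
of D'Anna, Delgado, Guerrieri, Maugeri and Micale
\cite[Theorems 2.5 and 4.15]{DDGMM}. Their proof starts from the local case, for
which it refers to the arguments of \cite{BDF}, and proceeds by induction on the
number of branches. It relies on the theory of subspaces of a good semigroup and
the count of the levels in \cite{GMM}, on the description of the levels of a
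product in \cite{GMM2}, and on several further combinatorial lemmas.

Our purpose is to prove \eqref{eq:main} in the same generality without any of
these results. The new ingredient is a formula for the level. Let $R$ be the ring
of a curve, not necessarily plane or local, and consider the Ap\'ery set of $v(R)$
with respect to $v(x)$. Then the level of an element $\al$ of this set is
\begin{equation}\label{eq:level}
\dim_K R/\bigl(xR+R(\al)\bigr),\qquad\text{where } R(\al)=\{f\in R : v(f)\ge\al\}
\end{equation}
(Theorem \ref{thm:level}). The ideals $R(\al)$ and their colengths are classical
tools, see \cite{delgado}, \cite{CDK} and, for a recent account,
\cite{delgado26}. To our knowledge, their connection \eqref{eq:level} with the
levels has not been observed before.

If $R=K[[x]][y]$, Nakayama's lemma identifies \eqref{eq:level} with the least
degree of a monic polynomial in $y$ of value at least $\al$. This makes Ap\'ery's
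method available for any number of branches. We recover the description of the
levels by monic polynomials given in \cite[Proposition 3.8]{BDF} and
\cite[Theorem 4.4]{DDGMM}, and we show that it remains true when the coefficients
are allowed to lie in $K((x))$ (Theorem \ref{thm:monic}). Over $K((x))$, a
polynomial in $y$ is a polynomial in $y/x$ of the same degree, and \eqref{eq:main}
follows (Theorem \ref{thm:main}). Apart from elementary algebra, the proof uses
only Nakayama's lemma and the Weierstrass theorems.

The paper is organized as follows. Section 2 fixes the notation and recalls the
definition of the levels. Section 3 proves formula \eqref{eq:level}. Section 4
contains the description by monic polynomials, determines exactly when a generator
$y$ exists, and proves \eqref{eq:main}. In Section 5 we deduce that the value
semigroup and the multiplicity tree determine each other.

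\section{Preliminaries on value semigroups}

Throughout, $K$ is an infinite field of any characteristic. We order $\Z^d$
componentwise, write $\al\wedge\be$ for the componentwise minimum, and denote by
$\one_1,\dots,\one_d$ the standard basis. We say that $\be$ \emph{dominates} $\al$,
and write $\be\gg\al$, if $\beta_j>\alpha_j$ for all $j$. Put
\[
\overline R=K[[t_1]]\times\dots\times K[[t_d]]\ \subseteq\
Q=K((t_1))\times\dots\times K((t_d)).
\]
For $f\in Q$, let $v(f)=(v_1(f),\dots,v_d(f))\in(\Z\cup\{\infty\})^d$ be the vector
of the orders of its components. For $M\subseteq Q$, let $v(M)\subseteq\Z^d$ be the
set of the values of the non-zerodivisors of $Q$ that lie in $M$.

\begin{setting}\label{set:general}
Let $R$ be a $K$-subalgebra of $\overline R$ which, for some $\cond\in\N^d$,
contains every $f\in Q$ with $v(f)\ge\cond$. Let $S=v(R)$. Fix a non-zerodivisor
$x\in R$ with $\om=v(x)\gg\zero$, and set $N=\omega_1+\dots+\omega_d$. The
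\emph{Ap\'ery set} of $S$ with respect to $\om$ is
\[
A=\Ap(S,\om)=S\setminus(\om+S)=S\setminus v(xR).
\]
For $\ga\in\Z^d$ we consider the ideal $R(\ga)=\{f\in R: v(f)\ge\ga\}$.
\end{setting}

As in \cite{DDGMM}, algebroid curves are reduced and have normalization of the form
$\overline R$; the latter is automatic if $K$ is algebraically closed. Thus Setting
\ref{set:general} covers algebroid curves, their finite products and their
blow-ups. If $(\OO,\m)$ is an algebroid curve, then $v(\OO)$ has a least nonzero
element $\e\gg\zero$, and the blow-up is $\BB(\OO)=\OO[\m/x]$ for any $x\in\m$ of
value $\e$.

For $\be\ge\al$ write $U_{\al}(\be)=\{j:\beta_j>\alpha_j\}$. We call $\al$ a
\emph{complete infimum} of $\be^{(1)},\dots,\be^{(r)}\ge\al$ if $r\ge2$ and the
sets $U_{\al}(\be^{(s)})$ are nonempty and form a partition of $\{1,\dots,d\}$.
This is the notion used in \cite{GMM} and \cite{DDGMM}, where it is phrased in
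terms of the complements of these sets.

\begin{definition}[{\cite{GMM}, \cite[Definition 2.1]{DDGMM}}]\label{def:levels}
For $X\subseteq A$, let $B(X)$ consist of the elements of $X$ that are not
dominated by an element of $X$. Let $D(X)$ consist of the elements of $B(X)$ that
are not complete infima of elements of $B(X)$. Remove $D(A)$ from $A$, and repeat
this operation on the remaining set until nothing is left. The removed sets,
numbered from the last to the first as $A_0,A_1,\dots$, are the \emph{levels}
of $A$.
\end{definition}

That the process stops will be part of Theorem \ref{thm:level}. We collect four
standard facts.

\begin{lemma}\label{lem:basic}
In Setting \ref{set:general}, let $\ga\in\Z^d$.
\begin{enumerate}
\item If $f,g\in Q$, then $v(f+ag)=v(f)\wedge v(g)$ for all but finitely many
$a\in K$. Hence finitely many elements of $Q$ always have a $K$-linear combination
whose value is the infimum of their values.
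\item $R$ contains $K[[x]]$ and is a free $K[[x]]$-module of rank $N$.
\item $\dim_K R(\ga)/R(\ga+\one_j)\le1$ for every $j$, with equality if $\ga\in S$.
\item There is a least element $\lceil\ga\rceil$ of $S$ with
$\lceil\ga\rceil\ge\ga$, and $R(\lceil\ga\rceil)=R(\ga)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each component excludes at most one $a$.

(2) For large $m$ we have $x^m\overline R\subseteq R\subseteq\overline R$, so
$K[[x]]\subseteq K[x]+x^m\overline R\subseteq R$. Each $K[[t_j]]$ is free of rank
$\omega_j$ over the principal ideal domain $K[[x]]$. Thus $R$ lies between two free
modules of rank $N$.

(3) The subspace $R(\ga+\one_j)$ is the kernel of the linear form on $R(\ga)$ given
by the coefficient of $t_j^{\gamma_j}$. This form does not vanish on an element of
value $\ga$.

(4) The set $\{\be\in S:\be\ge\ga\}\subseteq\N^d$ is nonempty, and closed under
$\wedge$ by (1), so it has a least element. If $f\in R(\ga)$, then
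$\lceil\ga\rceil\wedge v(f)$ belongs to this set by (1). Hence
$v(f)\ge\lceil\ga\rceil$.
\end{proof}

\section{The levels of the Ap\'ery set as colengths}

In this section we work in Setting \ref{set:general}, so $R$ need not be plane or
local. For $\ga\in\Z^d$ define
\[
\ell(\ga)=\dim_K R/\bigl(xR+R(\ga)\bigr).
\]
The function $\ell$ is non-decreasing and $\ell(\zero)=0$. By Lemma \ref{lem:basic},
\[
\ell(\ga)\le N,\qquad \ell(\ga+\one_j)\le\ell(\ga)+1,\qquad
\ell(\lceil\ga\rceil)=\ell(\ga).
\]
Moreover $\ell(\ga)=N$ when $\ga\ge\cond+\om$, because then $R(\ga)\subseteq xR$.
We call an index $j$ a \emph{jump} of $\ga$ if $\ell(\ga+\one_j)>\ell(\ga)$. The
first lemma shows that jumps detect the Ap\'ery set.

\begin{lemma}\label{lem:jump}
Let $\al\in S$.
\begin{enumerate}
\item An index $j$ is a jump of $\al$ if and only if there is no $g\in xR$ with
$v(g)\ge\al$ and $v_j(g)=\alpha_j$.
\item $\al\in A$ if and only if $\al$ has a jump.
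\end{enumerate}
\end{lemma}

\begin{proof}
The index $j$ is not a jump exactly when $R(\al)\subseteq xR+R(\al+\one_j)$, that
is, when
\[
R(\al)=\bigl(xR\cap R(\al)\bigr)+R(\al+\one_j).
\]
Since $R(\al+\one_j)$ is a hyperplane of $R(\al)$, this means that it does not
contain $xR\cap R(\al)$. This proves (1). By Lemma \ref{lem:basic}(1), an element
$g$ as in (1) exists for each $j$ if and only if $\al\in v(xR)$. This proves (2).
\end{proof}

\begin{lemma}\label{lem:above}
If $\ga\in\Z^d$ and $\ell(\ga)\le i<N$, there is $\be\in A$ with $\be\ge\ga$ and
$\ell(\be)=i$.
\end{lemma}

\begin{proof}
Go from $\ga$ to a vector $\ge\cond+\om$ by adding one basis vector at a time.
Along the way $\ell$ grows to $N$ by steps of at most one. So we meet a vector
$\de\ge\ga$ with $\ell(\de)=i$ and $\ell(\de+\one_j)=i+1$ for some $j$. Then
$\be=\lceil\de\rceil$ satisfies $\ell(\be)=i$ and
$\ell(\be+\one_j)\ge\ell(\de+\one_j)>i$. By Lemma \ref{lem:jump}(2), $\be\in A$.
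\end{proof}

\begin{theorem}\label{thm:level}
The set $A$ has exactly $N$ levels, and
\[
A_i=\{\al\in A:\ell(\al)=i\}\qquad\text{for } i=0,\dots,N-1.
\]
\end{theorem}

\begin{proof}
Put $X_i=\{\al\in A:\ell(\al)\le i\}$. Then $X_{-1}=\emptyset$, and $X_{N-1}=A$
because every element of $A$ has a jump. For $0\le i<N$ the set
$X_i\setminus X_{i-1}$ is nonempty, by Lemma \ref{lem:above} with $\ga=\zero$. It
is therefore enough to prove that $D(X_i)=X_i\setminus X_{i-1}$ for these $i$. Let
$\al\in X_i$, and fix a jump $j$ of $\al$.

\medskip
\noindent\textbf{Case 1:} $\ell(\al)=i$. Since $\ell(\al+\one_j)>i$, every
$\be\in X_i$ with $\be\ge\al$ has $\beta_j=\alpha_j$. So $\al$ is neither dominated
by an element of $X_i$ nor a complete infimum of elements of $X_i$. Hence
$\al\in D(X_i)$.

\medskip
\noindent\textbf{Case 2:} $\ell(\al)<i$. Now $\ell(\al+\one_k)\le i$ for every $k$.
We construct elements $\be^{(s)}\ge\al$ of $X_i$ such that the sets
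$U_s=U_{\al}(\be^{(s)})$ are nonempty and pairwise disjoint. To start, Lemma
\ref{lem:above} gives $\be^{(1)}\in X_i$ with $\be^{(1)}\ge\al+\one_j$, so that
$j\in U_1$.

Suppose that $\be^{(1)},\dots,\be^{(r)}$ have been chosen and that some index $k$
lies outside $U_1\cup\dots\cup U_r$. Put $\be=\lceil\al+\one_k\rceil$. Then
$R(\be)=R(\al+\one_k)$ is a hyperplane of $R(\al)$. For $s\le r$ it does not
contain $R(\be^{(s)})$, because $\be^{(s)}\in S$ and $\beta^{(s)}_k=\alpha_k$.
Therefore
\[
R(\al)=R(\be)+R(\be^{(s)})\subseteq R(\be\wedge\be^{(s)}).
\]
As $\al\in S$, this forces $\be\wedge\be^{(s)}=\al$, so $U_{\al}(\be)$ is disjoint
from $U_s$. For $s=1$ we get $\beta_j=\alpha_j$, and so $\be\notin v(xR)$ by Lemma
\ref{lem:jump}(1). Also $\ell(\be)=\ell(\al+\one_k)\le i$. Thus $\be\in X_i$ and
$k\in U_{\al}(\be)$, and we take $\be^{(r+1)}=\be$.

The construction ends with a partition $U_1,\dots,U_r$ of $\{1,\dots,d\}$. If
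$\al\notin B(X_i)$, then $\al\notin D(X_i)$ by definition. If $\al\in B(X_i)$, then
$\be^{(1)}$ does not dominate $\al$, so $r\ge2$. Moreover each $\be^{(s)}$ lies in
$B(X_i)$, since an element dominating it would dominate $\al$. So $\al$ is a
complete infimum of elements of $B(X_i)$, and again $\al\notin D(X_i)$.
\end{proof}

\begin{oss}
For value semigroups, Theorem \ref{thm:level} contains the count of the levels in
\cite[Theorem 4.4]{GMM}. Also, $\ell$ is clearly additive on direct products of
rings, which is the counterpart of \cite[Theorem 4.5]{GMM2}. Those two results hold
for all good semigroups, a generality that we do not consider here.
\end{oss}

\section{Plane curves and their blow-ups}

We first describe the levels when $R$ is generated over $K[[x]]$ by one element.
Then we apply this description to a plane curve and to its blow-up.

\subsection{The Ap\'ery set and monic polynomials}

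\begin{setting}\label{set:plane}
In Setting \ref{set:general}, assume that $R=K[[x]][y]$ for some $y\in R$. The
algebra $R/xR$ has dimension $N$ and is generated by the class of $y$, so the
classes of $1,y,\dots,y^{N-1}$ form a basis of it. By Nakayama's lemma and Lemma
\ref{lem:basic}(2), these powers form a $K[[x]]$-basis of $R$. For $0\le i<N$
define the following subsets of $Q$:
\[
R_i=\sum_{k=0}^{i}K[[x]]\,y^k,\qquad V_i=\sum_{k=0}^{i}K((x))\,y^k,\qquad
R_{-1}=V_{-1}=\{0\}.
\]
The coefficients of an element of $V_i$ are unique. The element lies in $R$
(respectively, in $xR$) if and only if they all lie in $K[[x]]$ (respectively, in
$xK[[x]]$).
\end{setting}

\begin{theorem}\label{thm:monic}
In Setting \ref{set:plane}, for $i=0,\dots,N-1$,
\[
A_i\;=\;v(y^i+R_{i-1})\setminus v(R_{i-1})\;=\;v(y^i+V_{i-1})\setminus v(V_{i-1}).
\]
\end{theorem}

For the proof we need to express $\ell$ in terms of degrees.

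\begin{lemma}\label{lem:degree}
In Setting \ref{set:plane}, let $\ga\in\Z^d$ and $0\le i<N$. The following are
equivalent:
\begin{enumerate}
\item[(a)] $\ell(\ga)\le i$;
\item[(b)] $v(q)\ge\ga$ for some $q\in y^i+R_{i-1}$;
\item[(c)] $v(f)\ge\ga$ for some $f\in V_i\setminus xR$.
\end{enumerate}
\end{lemma}

\begin{proof}
Sending $Y$ to $y$, we get $R/(xR+R(\ga))\cong K[Y]/(P)$ for a polynomial $P$ of
degree $\ell(\ga)$.

If (a) holds, then $R=R_{i-1}+R(\ga)+xR$. Nakayama's lemma over $K[[x]]$ gives
$R=R_{i-1}+R(\ga)$, and decomposing $y^i$ accordingly gives (b). Clearly (b)
implies (c).

Let $f$ be as in (c). The least $x$-adic order of its coefficients is $-m$ for some
$m\ge0$. Then $x^mf$ lies in $R_i\cap R(\ga)$ and not in $xR$. Reducing its
coefficients modulo $x$, we obtain a nonzero multiple of $P$ of degree at most $i$.
This gives (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:monic}]
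Call $L_i$ the set defined with $R_{i-1}$ and $M_i$ the set defined with
$V_{i-1}$. We prove that $A_i\subseteq M_i\subseteq L_i\subseteq A_i$.

Let $\al\in A_i$, say $\al=v(f)$ with $f\in R$. By Theorem \ref{thm:level},
$\ell(\al)=i$, so Lemma \ref{lem:degree} gives $q\in y^i+R_{i-1}$ with
$v(q)\ge\al$. Dividing by this monic polynomial, write $f=gq+r$ with $g\in R$ and
$r\in R_{i-1}$. Then $v(r)\ge\al$, and
\[
\al=v(f)\ge v(q)\wedge v(r)\ge\al .
\]
Hence $\al=v(q+ar)$ for some $a\in K$, and so $\al\in v(y^i+V_{i-1})$. Suppose that
$\al=v(h)$ with $h\in V_{i-1}$. Then $i\ge1$, and $h\notin xR$ because $\al\in A$.
Lemma \ref{lem:degree} gives $\ell(\al)\le i-1$, a contradiction. Thus
$\al\in M_i$.

Let $\al\in M_i$, say $\al=v(q)$ with $q\in y^i+V_{i-1}$. Suppose that $q\notin R$.
Then $xq\in V_i\setminus xR$, so Lemma \ref{lem:degree} gives $p\in y^i+R_{i-1}$
with $v(p)\ge\al+\om\gg\al$. Now $q-p\in V_{i-1}$ has value $\al$, a contradiction.
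Thus $q\in y^i+R_{i-1}$, and $\al\in L_i$.

Let $\al\in L_i$, say $\al=v(q)$ with $q\in y^i+R_{i-1}$. Then $\al\in S$, and
$\ell(\al)\le i$ by Lemma \ref{lem:degree}. Suppose that $\ell(\al+\one_j)\le i$
for every $j$. The same lemma gives $p_j\in y^i+R_{i-1}$ with
$v(p_j)\ge\al+\one_j$. The elements $q-p_j\in R_{i-1}$ satisfy $v(q-p_j)\ge\al$ and
$v_j(q-p_j)=\alpha_j$. So some $K$-linear combination of them has value $\al$,
contradicting $\al\notin v(R_{i-1})$. Hence $\ell(\al+\one_j)>i$ for some $j$. It
follows that $\ell(\al)=i$ and that $j$ is a jump of $\al$. By Lemma
\ref{lem:jump}(2) and Theorem \ref{thm:level}, $\al\in A_i$.
\end{proof}

For a plane curve and its blow-up, the generator $y$ will be explicit. For
completeness we determine when it exists in general. The idea of separating the
local factors by adding constants is taken from the proof of
\cite[Proposition 4.6]{DDGMM}.

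\begin{prop}\label{prop:generator}
In Setting \ref{set:general}, let $R=\OO_1\times\dots\times\OO_n$, where the
$(\OO_s,\m_s)$ are plane algebroid curves, and write $x=(x_1,\dots,x_n)$. There is
$y\in R$ with $R=K[[x]][y]$ if and only if $x_s\notin\m_s^2$ for every $s$ such
that $\OO_s$ is singular.
\end{prop}

\begin{proof}
The dimension of $\m_s/\m_s^2$ is $2$ if $\OO_s$ is singular and $1$ otherwise. So
the condition says that every $\OO_s/x_s\OO_s$ has a principal maximal ideal. This
is necessary, since if $y$ exists these rings are quotients of $K[Y]$. Conversely,
if it holds, then $\OO_s/x_s\OO_s\cong K[Y]/(Y^{N_s})$ for some $N_s$. Choose
distinct $a_1,\dots,a_n\in K$. By the Chinese remainder theorem,
\[
R/xR\;\cong\;\prod_s K[Y]/\bigl((Y-a_s)^{N_s}\bigr)\;\cong\;
K[Y]\Big/\Bigl(\prod_s(Y-a_s)^{N_s}\Bigr).
\]
If $y\in R$ lifts the class of $Y$, then $R=K[[x]][y]$ by Nakayama's lemma.
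\end{proof}

\begin{oss}
Proposition \ref{prop:generator} and the first equality of Theorem \ref{thm:monic}
correspond to Theorems 4.3 and 4.4 of \cite{DDGMM}, where $x,y$ are called $F,G$.
There are two differences from the arXiv version of that paper.

First, the existence of $y$ is stated there for every $x$ with $v(x)\gg\zero$. The
condition in Proposition \ref{prop:generator} cannot be omitted: no $y$ exists for
$R=K[[t^2,t^3]]\times K[[u]]$ and $x=(t^4,u)$. This does not affect the theorem on
blow-ups, and Theorem \ref{thm:monic} applies to every generator $y$ whenever there
is one.

Second, $R_0$ is defined there as $K$. It has to be read as $K[[x]]$, since
$v(y+K)$ is finite while $A_1$ is infinite already for a node.
\end{oss}

\subsection{Ap\'ery's theorem for any number of branches}

We can now prove the main theorem. It comprises \cite[Theorem 2.5]{DDGMM}, where
the blow-up is local, and \cite[Theorem 4.15]{DDGMM}, where it is not.

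\begin{theorem}\label{thm:main}
Let $\OO$ be a plane algebroid curve with $d$ branches, let $\e$ be the least
nonzero element of $v(\OO)$, and let $N=e_1+\dots+e_d$. Then $\Ap(v(\OO),\e)$ and
$\Ap(v(\BB(\OO)),\e)$ both have $N$ levels. If these are denoted by $A_i$ and
$A'_i$ respectively, then
\[
A_i=A'_i+i\e\qquad\text{for } i=0,\dots,N-1.
\]
\end{theorem}

\begin{proof}
Write $\OO=K[[X,Y]]/(H)$, with $H$ of order $n$. Since $K$ is infinite, after a
linear change of coordinates $Y^n$ occurs in $H$. By Weierstrass preparation we may
then assume that
\[
H=Y^n+a_1(X)Y^{n-1}+\dots+a_n(X),
\]
where $X^k$ divides $a_k(X)$ because $H$ has order $n$. Let $x,y$ be the classes of
$X,Y$. Then $x$ is a non-zerodivisor, and $\OO=K[[x]][y]$ by Weierstrass division.
Dividing $H(x,y)=0$ by $x^n$ shows that $z=y/x$ is integral over $K[[x]]$. Hence
$v(y)\ge v(x)$, so $v(x)=\e$ and $\BB(\OO)=\OO[z]=K[[x]][z]$.

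Thus $\OO$ and $\BB(\OO)$ are both as in Setting \ref{set:plane}, with the same $x$
and with generators $y$ and $z$. Both Ap\'ery sets have $N$ levels, by Theorem
\ref{thm:level}. Since $y^k=x^kz^k$, the $K((x))$-vector space $V_{i-1}$ is the
same for the two rings, and
\[
y^i+V_{i-1}=x^i\,(z^i+V_{i-1}),\qquad V_{i-1}=x^i\,V_{i-1}.
\]
Multiplication by $x^i$ translates values by $i\e$. So Theorem \ref{thm:monic}
gives
\[
A_i=v(y^i+V_{i-1})\setminus v(V_{i-1})
=i\e+\bigl(v(z^i+V_{i-1})\setminus v(V_{i-1})\bigr)=i\e+A'_i. \qedhere
\]
\end{proof}

\begin{ex}
Let $\OO$ consist of $d$ smooth branches with distinct tangents. Then
$\e=(1,\dots,1)$ and $\BB(\OO)=\overline R$. For the ring $\overline R$ and
$\al\in\N^d$, the colength $\ell(\al)$ is the number of nonzero coordinates of
$\al$. So, for $i<d$, the level $A'_i$ consists of the vectors with exactly $i$
nonzero coordinates. By Theorem \ref{thm:main}, $A_i$ consists of the vectors with
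$d-i$ coordinates equal to $i$ and all the others larger than $i$.
\end{ex}

\section{Value semigroups and multiplicity trees}

Let $K$ be algebraically closed and let $R$ be a finite product of plane algebroid
curves. The vertices of its \emph{multiplicity tree} \cite{BDF0} are the local
factors of $R$ and of its successive blow-ups. There is one root for each factor of
$R$. The successors of a vertex $\OO$ are the local factors of $\BB(\OO)$, and its
weight is the least nonzero element of $v(\OO)$, completed with zeros at the
branches that do not belong to $\OO$. The \emph{splitting number} of two branches
is the last depth at which they belong to the same vertex. Roots have depth $0$,
and the splitting number is $-1$ if there is no such vertex.

Theorem \ref{thm:main} gives the following equivalence in a constructive form.

\begin{cor}[{\cite[Theorem 5.15]{DDGMM}}]
Each of the following data determines the others:
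\begin{enumerate}
\item the semigroup $S=v(R)$;
\item the multiplicity tree of $R$;
\item the multiplicity sequences of the branches and their pairwise splitting
numbers;
\item the semigroups of the branches and their pairwise intersection
multiplicities.
\end{enumerate}
\end{cor}

\begin{proof}
In Setting \ref{set:general} one has $S=\bigcup_{m\ge0}(A+m\om)$. So, by Theorem
\ref{thm:main}, for each vertex $\OO$ the semigroup $v(\OO)$ and the pair
$(\e,v(\BB(\OO)))$ determine each other.

The semigroup of a product is the product of the semigroups of its local factors.
It determines these factors, since two branches $j,k$ belong to the same one
exactly when $\alpha_j=0\Leftrightarrow\alpha_k=0$ holds for all its elements
$\al$. Starting from the roots, we therefore obtain (2) from (1). Conversely, at
some depth all weights are basis vectors, and all the vertices at that depth have
semigroup $\N$. Going back from there to the roots, we obtain (1) from (2).

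Item (3) is a restatement of (2). By the case $d=1$ of what we have just proved,
the semigroup of a branch is equivalent to its multiplicity sequence. By Noether's
formula (see \cite[Section 2.3]{campillo}), two branches with multiplicity
sequences $(m_h)$ and $(m'_h)$ and splitting number $k$ have intersection
multiplicity $\sum_{h=0}^{k}m_hm'_h$. This is a strictly increasing function of
$k$, so (3) and (4) are equivalent.
\end{proof}

The weighted trees that actually come from plane curves are characterized in
\cite[Proposition 5.14]{DDGMM}. That result does not involve Ap\'ery sets, and we
do not reprove it.

\end{document}
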